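\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dimh}{dim_{\mathsf{H}}}
\DeclareMathOperator{\dimb}{dim_{\mathsf{B}}}
\DeclareMathOperator{\dimbu}{\overline{dim}_{\mathsf{B}}}
\newcommand{\daff}[1]{\dim_{\mathsf{aff}}^{#1}\mathsf{A}}
\newcommand{\threebar}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
  \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
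\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\ui}{\underline{\mathtt{i}}}
\newcommand{\uj}{\underline{\mathtt{j}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Projections of self-affine sets without ergodic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morris and Sert determined the dimension of any given projection of a typical self-affine set, and showed that its values stratify the Grassmannian by finitely many invariant algebraic varieties. We give a short elementary proof of their theorem. A single inequality of linear algebra yields both the stratification and a Frostman-type measure to which Falconer's original energy argument applies. The resulting dimension formula also holds for non-invertible affine maps.
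\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context: Falconer's theorem and individual projections}
This article concerns the extension of Falconer's theorem on self-affine sets to their projections. We begin by recalling the classical statement.

Fix a nonempty finite set $\I$ and a tuple $\A=(A_i)_{i\in\I}$ of linear maps of $\R^d$. We call $\A$ \emph{contracting} if there is a norm $\threebar{\cdot}$ on $\R^d$ whose operator norm satisfies $\threebar{A_i}<1$ for all $i$. In that case each $\bv=(v_i)_{i\in\I}\in(\R^d)^\I$ defines an affine iterated function system $T_i^\bv x:=A_ix+v_i$ with \emph{linearisation} $\A$. Its \emph{attractor} $X^\bv$ is the unique nonempty compact set satisfying $X^\bv=\bigcup_i T_i^\bv X^\bv$, see \cite{Hu81}. For invertible $A_i$, Falconer \cite{Fa88} bounded $\dimh X^\bv$ by a number depending only on $\A$, the affinity dimension, and proved that the bound is attained for Lebesgue almost every $\bv$ if all norms are less than $\frac13$. Solomyak \cite{So98} replaced $\frac13$ with $\frac12$, and by \cite[\S10.4]{BSS23} it is enough that
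\begin{equation}\label{eq:pair}
\threebar{A_i}+\threebar{A_j}<1\qquad\text{for all distinct } i,j\in\I.
\end{equation}

Write $\Gr(k,d)$ for the Grassmannian of $k$-dimensional subspaces of $\R^d$ and $Q_U$ for the orthogonal projection onto $U$. The Marstrand--Mattila theorem gives the dimension of $Q_UX^\bv$ for almost all $U$, but gives no information about a prescribed $U$. We refer to \cite{Fa26} for a survey, and to \cite{BKK26} for recent results on prescribed lines under algebraic hypotheses on $\A$.

\subsection{The theorem of Morris and Sert}
Our purpose is to give an elementary proof of the main theorem of \cite{MS25}, which we state as follows.

\begin{introtheorem}[Morris--Sert]\label{th:A}
Let $\A\in\GL_d(\R)^\I$ be contracting for a norm $\threebar{\cdot}$, let $G$ be the smallest Zariski-closed subgroup of $\GL_d(\R)$ containing every $A_i$, and let $0\le k\le d$. Then for some $m\geq 1$ there are $G$-invariant algebraic varieties
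\[\Gr(k,d)=\cW_1\supsetneq\cdots\supsetneq\cW_m\supsetneq\cW_{m+1}=\emptyset\]
and numbers $k\ge s_1>\cdots>s_m\ge0$ such that, whenever $U\in\cW_j\setminus\cW_{j+1}$:
\begin{enumerate}[(a)]
\item $\dimh Q_UX^\bv\le s_j$ for every $\bv\in(\R^d)^\I$;
\item if \eqref{eq:pair} holds, then $\dimh Q_UX^\bv=s_j$ for Lebesgue almost every $\bv$.
\end{enumerate}
\end{introtheorem}

\begin{remark}\label{re:conventions}
1. (On the varieties.) A variety here is a real Zariski-closed set, which need not be irreducible.\\[3pt]
2. (On the action.) As in \cite[\S2]{MS25}, the group acts on projections through their kernels. Thus $g\cdot U:=(g^T)^{-1}U$, so that $\ker Q_{g\cdot U}=g\ker Q_U$.
\end{remark}

\subsection{Related work}
We know of two earlier approaches. Morris and Sert obtain Theorem \ref{th:A} from a thermodynamic formalism for projected singular value functions. Their proof uses the subadditive variational principle, Gibbs properties of equilibrium states, the theorems of Kingman, Oseledets and Shannon--McMillan--Breiman, proximal elements of Zariski-dense semigroups, and composition series of modules over the identity component of $G$. Independently, Feng and Xie \cite{FX25} proved the dimension formula for $\|A_i\|<\frac12$ and the finiteness of the set of values $s_j$. They too rely on Oseledets' theorem and subadditive thermodynamic formalism.

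None of these tools is used below. Beyond linear algebra and basic measure theory we need only the energy criterion for Hausdorff dimension. The two articles just cited also treat equilibrium states, projections of invariant measures and examples, and we do not reprove those results.

\section{The setting and the underlying results}\label{se:setting}

\subsection{Notation}
Let $\I^*$ be the set of finite words over $\I$, including the empty word. For $\iii=i_1\cdots i_n$ we put $|\iii|:=n$, $A_\iii:=A_{i_1}\cdots A_{i_n}$ and $T^\bv_\iii:=T^\bv_{i_1}\cdots T^\bv_{i_n}$, empty products being the identity. The cylinder $[\iii]\subseteq\I^\N$ consists of the infinite words beginning with $\iii$. Euclidean norms and their operator norms are written $\|\cdot\|$. If $\A$ is contracting then
\begin{equation}\label{eq:decay}
\|A_\iii\|=O(\alpha^{|\iii|})\qquad\text{for some }\alpha\in(0,1),
\end{equation}
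and $X^\bv$ is the image of the coding map
\[\Pi^\bv(\ui):=\sum_{n=1}^\infty A_{i_1}\cdots A_{i_{n-1}}v_{i_n},\qquad \ui=(i_n)_{n=1}^\infty\in\I^\N.\]
This expression is continuous in $(\bv,\ui)$ and linear in $\bv$.

Let $\sigma_1(B)\ge\cdots\ge\sigma_d(B)$ be the singular values of $B\in\End(\R^d)$, and set $\sigma_\ell(B):=0$ for $\ell>d$. The singular value function is defined by $\varphi^0:=1$ and
\[\varphi^s(B):=\sigma_1(B)\cdots\sigma_{\ell-1}(B)\,\sigma_\ell(B)^{s-\ell+1}\qquad(s>0,\ \ell=\lceil s\rceil),\]
so that $\varphi^s(B)>0$ exactly when $s\le\rank B$. For integers $0\le\ell\le d$, and for $s\ge0$ with fractional part $\theta$, we have
\begin{equation}\label{eq:interpolate}
\varphi^\ell(B)=\|B^{\wedge\ell}\|,\qquad \varphi^s(B)=\varphi^{\lfloor s\rfloor}(B)^{1-\theta}\,\varphi^{\lceil s\rceil}(B)^\theta,
\end{equation}
where $B^{\wedge\ell}$ is the $\ell^{\mathrm{th}}$ exterior power and $0^0:=1$. We also have the standard inequalities
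\begin{equation}\label{eq:basic}
\varphi^s(BB')\le\varphi^s(B)\varphi^s(B'),\qquad \varphi^s(B)\le\|B\|^{s-t}\varphi^t(B)\quad(0\le t<s).
\end{equation}

\subsection{The projected affinity dimension}
For contracting $\A$ and $Q\in\End(\R^d)$ define, following \cite{FX25,MS25},
\[Z^s(Q):=\sum_{\iii\in\I^*}\varphi^s(QA_\iii),\qquad \daff{Q}:=\inf\{s\ge0\colon Z^s(Q)<\infty\}.\]
Every term vanishes when $s>\rank Q$, so $\daff{Q}\le\rank Q$. By \eqref{eq:decay} and \eqref{eq:basic} the series converges for all $s>\daff{Q}$. The next result contains everything else that we need to know about it.

\begin{theorem}\label{th:series}
Let $\A\in\End(\R^d)^\I$ be contracting.
\begin{enumerate}[(a)]
\item\label{it:algebraic} \emph{Sub-level sets.} For every $t\ge0$ the set
\[\cV_t:=\{Q\in\End(\R^d)\colon\daff{Q}\le t\}\]
is the common zero set of a family of polynomials of degree at most $2d$. The function $Q\mapsto\daff{Q}$ takes only finitely many values.
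\item\label{it:invariant} \emph{Invariance.} The number $\daff{Q}$ depends on $Q$ only through $\ker Q$, and $\cV_tA_i\subseteq\cV_t$ for all $i$ and $t$. If every $A_i$ is invertible and $G$ is as in Theorem \ref{th:A}, then $\cV_tg=\cV_t$ for all $g\in G$.
\item\label{it:measure} \emph{A Frostman-type measure.} If $Z^s(Q)=\infty$, then there are a Borel probability measure $\mu$ on $\I^\N$ and a constant $C$ such that
\[\mu([\iii])\le C\varphi^s(QA_\iii)\qquad\text{for all }\iii\in\I^*.\]
\end{enumerate}
\end{theorem}

\emph{Contextual remarks.} 1. When $Q$ is the identity, a measure as in \ref{it:measure} is the starting point of the lower bound in \cite{Fa88}. Falconer's construction depends on submultiplicativity, which $\iii\mapsto\varphi^s(QA_\iii)$ lacks. Both \cite[\S1]{FX25} and \cite[\S2.2]{MS25} identify this as an obstacle to his method and turn to ergodic measures instead. Part \ref{it:measure} removes the obstacle. Our measure need not be shift-invariant, so the irregular behaviour of projected invariant measures found in those articles does not affect it.\\[3pt]
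2. The proof of \ref{it:algebraic} bounds the number of values in terms of $d$ alone. A much better bound, for invertible maps, is given in \cite[Theorem 1.1]{FX25}.

\subsection{The dimension formula}
Given Theorem \ref{th:series}\ref{it:measure}, the classical arguments yield the following.

\begin{theorem}\label{th:dimension}
Let $\A\in\End(\R^d)^\I$ be contracting for a norm $\threebar{\cdot}$ and let $Q\in\End(\R^d)$.
\begin{enumerate}[(a)]
\item\label{it:upper} For every $\bv$, the upper box dimension satisfies $\dimbu QX^\bv\le\daff{Q}$.
\item\label{it:lower} If \eqref{eq:pair} holds, then $\dimh QX^\bv=\dimb QX^\bv=\daff{Q}$ for Lebesgue almost every $\bv$.
\end{enumerate}
\end{theorem}

Unlike the corresponding results of \cite{FX25,MS25}, this statement allows the maps $A_i$ to be singular.

\begin{proof}[Proof of Theorem \ref{th:A}]
By Theorem \ref{th:series}\ref{it:algebraic} the function $U\mapsto\daff{Q_U}$ takes finitely many values $s_1>\cdots>s_m$ on $\Gr(k,d)$, all lying in $[0,k]$. Put $\cW_j:=\{U\colon Q_U\in\cV_{s_j}\}$ for $j\le m$ and $\cW_{m+1}:=\emptyset$. Then $\daff{Q_U}=s_j$ exactly when $U\in\cW_j\setminus\cW_{j+1}$, so (a) and (b) follow from Theorem \ref{th:dimension}.

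Each $\cW_j$ is defined by polynomial equations in the entries of $Q_U$. These become homogeneous equations in a Pl\"ucker vector $\omega$ of $U$ after clearing denominators, because $\langle Q_Ux,x\rangle=\|x\|^2-\|x\wedge\omega\|^2/\|\omega\|^2$ for all $x$. Hence $\cW_j$ is a variety. Finally, $Q_{g\cdot U}$ and $Q_Ug^{-1}$ have the same kernel, so $\cW_j$ is $G$-invariant by Theorem \ref{th:series}\ref{it:invariant}.
\end{proof}

\subsection{Plan of the remaining sections}
In \S\ref{se:core} we prove an inequality for arbitrary sets of matrices. In \S\ref{se:derivation} we apply it to $\cV_t$ and to $\{QA_\iii\colon\iii\in\I^*\}$ to obtain Theorem \ref{th:series}. Theorem \ref{th:dimension} is proved in \S\ref{se:dimension}.

\section{An inequality for arbitrary sets of matrices}\label{se:core}

Let $\cP$ be the finite-dimensional vector space of real polynomials on $\End(\R^d)$ of degree at most $2d$. For $\cS\subseteq\End(\R^d)$ define
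\[\cP(\cS):=\{p\in\cP\colon p|_{\cS}=0\},\qquad \widehat{\cS}:=\{R\in\End(\R^d)\colon p(R)=0\text{ for all }p\in\cP(\cS)\}.\]
Of course $\cS\subseteq\widehat\cS$.

\begin{proposition}\label{pr:key}
For every nonempty $\cS\subseteq\End(\R^d)$ there are a finite set $F\subseteq\cS$ and a constant $K>0$ such that
\[\varphi^s(RB)\le K\varphi^s(R)\sum_{S\in F}\varphi^s(SB)\]
for all $R\in\widehat\cS$, $B\in\End(\R^d)$ and $s\ge0$.
\end{proposition}

For integer $s$ this is the triangle inequality in the span of the exterior powers $S^{\wedge s}$. For other $s$ we need one $S$ which serves for two exterior powers at once, and we find it by multiplying two polynomials.

\begin{proof}
Since $\cP$ has finite dimension, there is a nonempty finite $F\subseteq\cS$ with $\cP(F)=\cP(\cS)$. Choose $K>0$ such that, for every $E\subseteq F$ and $\ell\in\{0,\ldots,d\}$, each $M\in\Span\{S^{\wedge\ell}\colon S\in E\}$ can be written as
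\begin{equation}\label{eq:coefficients}
M=\sum_{S\in E}c_SS^{\wedge\ell}\qquad\text{with}\qquad\sum_{S\in E}|c_S|\le K\|M\|.
\end{equation}
This is possible because there are finitely many pairs $(E,\ell)$, and for each of them the map $(c_S)\mapsto\sum c_SS^{\wedge\ell}$ has a linear right inverse on its image.

Fix $R$, $B$ and $s$. We may assume that $\varphi^s(RB)>0$, so that $\lceil s\rceil\le\rank R$. For $\ell\in\{\lfloor s\rfloor,\lceil s\rceil\}$ consider
\[E_\ell:=\left\{S\in F\colon K\varphi^\ell(R)\varphi^\ell(SB)<\varphi^\ell(RB)\right\}.\]
We claim that $R^{\wedge\ell}\notin\Span\{S^{\wedge\ell}\colon S\in E_\ell\}$. Otherwise $E_\ell$ is nonempty, since $R^{\wedge\ell}\neq0$, and \eqref{eq:coefficients} with $M=R^{\wedge\ell}$ gives the contradiction
\[\varphi^\ell(RB)=\|R^{\wedge\ell}B^{\wedge\ell}\|\le K\varphi^\ell(R)\max_{S\in E_\ell}\varphi^\ell(SB)<\varphi^\ell(RB).\]
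Hence some linear functional $f_\ell$ vanishes on this span and not at $R^{\wedge\ell}$. The polynomial $p_\ell(Y):=f_\ell(Y^{\wedge\ell})$ has degree $\ell\le d$, and it vanishes on $E_\ell$ but not at $R$.

The product $p:=p_{\lfloor s\rfloor}p_{\lceil s\rceil}$ belongs to $\cP$ and is nonzero at $R\in\widehat\cS$. Therefore $p\notin\cP(\cS)=\cP(F)$, that is, $p(S)\ne0$ for some $S\in F$. This $S$ lies in neither $E_{\lfloor s\rfloor}$ nor $E_{\lceil s\rceil}$, so
\[\varphi^\ell(RB)\le K\varphi^\ell(R)\varphi^\ell(SB)\qquad\text{for both }\ell=\lfloor s\rfloor\text{ and }\ell=\lceil s\rceil.\]
By \eqref{eq:interpolate} it follows that $\varphi^s(RB)\le K\varphi^s(R)\varphi^s(SB)$.
\end{proof}

\emph{Historical remarks.} The use of a finite set of matrices to control several representations at once goes back to Abels, Margulis and Soifer \cite{AMS95}, and was applied to the singular value function by Bochi and Morris \cite{BM18}. The closest precedent known to us is in \cite[\S3.6]{MS25}, where the maximum of $\varphi^s(QA_\kkk A_\iii)$ over finitely many words $\kkk$ is compared with a potential built from quotient modules. There the simultaneous choice comes from the irreducibility of the identity component of $G$ as a variety. The argument above needs no irreducibility, and so it applies to sets such as $\cV_t$, about which nothing is known in advance.

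\section{Derivation of Theorem \ref{th:series}}\label{se:derivation}

\subsection{Sub-level sets}
Apply Proposition \ref{pr:key} to $\cS=\cV_t$, which contains $0$. Taking $B=A_\iii$ and summing over $\iii$, we find that
\[Z^s(R)\le K\varphi^s(R)\sum_{S\in F}Z^s(S)<\infty\qquad\text{for all }R\in\widehat{\cV_t}\text{ and }s>t.\]
Thus $\widehat{\cV_t}=\cV_t$, which is the first assertion of \ref{it:algebraic}. In particular $\cV_t$ is determined by $\cP(\cV_t)$. If $t_1<\cdots<t_n$ are values of $Q\mapsto\daff{Q}$, then the sets $\cV_{t_j}$ strictly increase, so the subspaces $\cP(\cV_{t_j})$ strictly decrease. Hence $n\le1+\dim\cP$, and \ref{it:algebraic} is proved.

\subsection{Invariance}
If $\ker Q=\ker Q'$ then $Q'=BQ$ and $Q=B'Q'$ for some $B$ and $B'$, so by \eqref{eq:basic} the series $Z^s(Q)$ and $Z^s(Q')$ converge for the same $s$. The series $Z^s(QA_i)$ is a subseries of $Z^s(Q)$, so $\cV_tA_i\subseteq\cV_t$.

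Let $\GL_d(\R)$ act linearly on $\cP$ by $(gp)(Y):=p(Yg)$. Since $\cV_t=\widehat{\cV_t}$, we have $\cV_tg\subseteq\cV_t$ if and only if $g\cP(\cV_t)\subseteq\cP(\cV_t)$. The latter is a polynomial condition on $g$, and by comparing dimensions it is equivalent to $g\cP(\cV_t)=\cP(\cV_t)$. The elements which satisfy it therefore form a Zariski-closed subgroup. If the $A_i$ are invertible then this subgroup contains them, and hence contains $G$. Using both $g$ and $g^{-1}$ gives $\cV_tg=\cV_t$ for $g\in G$, which proves \ref{it:invariant}.

\subsection{Construction of the measure}
We adapt Patterson's construction of a measure from a divergent Poincar\'e series \cite{Pa76}. The bound to be proved is analogous to the upper bound in Sullivan's shadow lemma \cite{Su79}.

Proposition \ref{pr:key}, applied to $\cS=\{QA_\iii\colon\iii\in\I^*\}$, gives a finite set $\cF\subset\I^*$ and a constant $K$ such that
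\begin{equation}\label{eq:orbit}
\varphi^s(QA_{\iii\jjj})\le K\varphi^s(QA_\iii)\sum_{\kkk\in\cF}\varphi^s(QA_{\kkk\jjj})\qquad\text{for all }\iii,\jjj\in\I^*.
\end{equation}
Let $n_0$ be the greatest length of a word in $\cF$. Put $Z_N:=\sum_{|\jjj|\le N}\varphi^s(QA_\jjj)$, which tends to infinity by hypothesis. Choose a point $\xi_\jjj\in[\jjj]$ for each word $\jjj$, and define probability measures on $\I^\N$ by
\[\mu_N:=\frac1{Z_N}\sum_{|\jjj|\le N}\varphi^s(QA_\jjj)\,\delta_{\xi_\jjj}.\]
As $\I^\N$ is compact and metrisable, a subsequence converges weak-* to a probability measure $\mu$.

Let $|\iii|=n$ with $n_0\le n\le N$. If $\xi_\jjj\in[\iii]$, then either $|\jjj|<n$ or $\jjj$ begins with $\iii$. Hence, by \eqref{eq:orbit},
\begin{align*}
Z_N\,\mu_N([\iii])&\le Z_n+\sum_{|\jjj|\le N-n}\varphi^s(QA_{\iii\jjj})\\
&\le Z_n+K\varphi^s(QA_\iii)\sum_{\kkk\in\cF}\ \sum_{|\jjj|\le N-n}\varphi^s(QA_{\kkk\jjj})\\
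&\le Z_n+K|\cF|\,\varphi^s(QA_\iii)\,Z_N.
\end{align*}
The last step holds because, for fixed $\kkk$, the words $\kkk\jjj$ are distinct and have length at most $N$. Divide by $Z_N$ and let $N\to\infty$ along the subsequence. Since cylinders are open and closed, we obtain
\[\mu([\iii])\le K|\cF|\,\varphi^s(QA_\iii)\qquad\text{whenever }|\iii|\ge n_0.\]
For an arbitrary word $\iii$ it now follows from \eqref{eq:basic} that
\[\mu([\iii])=\sum_{|\jjj|=n_0}\mu([\iii\jjj])\le\Big(K|\cF|\sum_{|\jjj|=n_0}\varphi^s(A_\jjj)\Big)\varphi^s(QA_\iii).\]
This proves \ref{it:measure} and completes the proof of Theorem \ref{th:series}.

\section{Covering and energy estimates: proof of Theorem \ref{th:dimension}}\label{se:dimension}

The arguments of this section are those of Falconer \cite{Fa88}, with transversality in the improved form of \cite{So98} and \cite[\S10.4]{BSS23}. For linear images the upper bound is due to Morris \cite{Mo23}. We claim no novelty here, and give full proofs so that the article is self-contained.

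\subsection{The upper bound}
Fix $\bv$ and $s>\daff{Q}$. We show that $\dimbu QX^\bv\le s$. This is trivial if $s>\rank Q$, so suppose that $\ell:=\lceil s\rceil\le\rank Q$, and let $0<\delta\le\sigma_\ell(Q)$. By \eqref{eq:decay}, every infinite word has a prefix $\iii i$, with $\iii\in\I^*$ and $i\in\I$, such that
\[\sigma_\ell(QA_{\iii i})<\delta\le\sigma_\ell(QA_\iii).\]
The corresponding sets $QT^\bv_{\iii i}X^\bv$ cover $QX^\bv$. Each lies in a rectangular box whose $q^{\mathrm{th}}$ side has length $O(\sigma_q(QA_{\iii i}))$. This length is $O(\sigma_q(QA_\iii))$ for $q<\ell$ and $O(\delta)$ for $q\ge\ell$, with constants independent of $\iii$, $i$ and $\delta$. Since $\sigma_q(QA_\iii)\ge\delta$ for $q\le\ell$, the number of cubes of side $\delta$ needed to cover the box is at most a constant multiple of
\[\prod_{q<\ell}\frac{\sigma_q(QA_\iii)}{\delta}\le\delta^{-s}\varphi^s(QA_\iii).\]
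Summing over the pairs $(\iii,i)$ and using $Z^s(Q)<\infty$, we see that $O(\delta^{-s})$ such cubes cover $QX^\bv$. This proves Theorem \ref{th:dimension}\ref{it:upper}.

\subsection{The lower bound}
Assume \eqref{eq:pair}. Let $\mathcal{L}_r$ denote Lebesgue measure restricted to the ball $\{\|\bv\|\le r\}$ in $(\R^d)^\I$.

\begin{lemma}\label{le:transversality}
For all $r>0$ and $t\in(0,d]$ there is a constant $C_1$ such that
\[\mathcal{L}_r\left(\left\{\bv\colon\|B(\Pi^\bv(\ui)-\Pi^\bv(\uj))\|\le\delta\right\}\right)\le\frac{C_1\delta^t}{\varphi^t(B)}\]
whenever $\delta>0$, $\varphi^t(B)>0$, and $\ui,\uj\in\I^\N$ have different first letters.
\end{lemma}

\begin{proof}
Let $i\neq j$ be the first letters of $\ui$ and $\uj$. Put $a:=\threebar{A_i}$ and $b:=\threebar{A_j}$, and let $L$ be the linear map $\bv\mapsto\Pi^\bv(\ui)-\Pi^\bv(\uj)$. We first show that
\begin{equation}\label{eq:onto}
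\|L^Ty\|\ge c\|y\|\qquad\text{for all }y\in\R^d,
\end{equation}
where $c>0$ depends only on $\A$ and $\threebar{\cdot}$.

Let $D$ be the closed unit ball of $\threebar{\cdot}$, and let $\langle y,\cdot\rangle$ attain its maximum $h$ over $D$ at the point $z$. Define $\bv$ by $v_i:=(1-a)z$ and $v_j:=-(1-b)z$, all other components being zero. Every map of the resulting system sends $D$ into itself, so $X^\bv\subseteq D$. Thus $\Pi^\bv(\ui)\in v_i+aD$ and $\Pi^\bv(\uj)\in v_j+bD$, whence
\[\langle L^Ty,\bv\rangle=\langle y,L\bv\rangle\ge(1-2a)h+(1-2b)h=2(1-a-b)h.\]
By equivalence of norms, $\|\bv\|$ is bounded by a constant and $h$ is at least a constant multiple of $\|y\|$. So \eqref{eq:onto} follows from \eqref{eq:pair}.

By \eqref{eq:onto} we have $BL(BL)^T\ge c^2BB^T$ as quadratic forms, so the min-max principle gives $\sigma_q(BL)\ge c\sigma_q(B)$ for $q=1,\ldots,d$. Let $n:=d|\I|$ and $\ell:=\lceil t\rceil\le\rank B$. Choose orthonormal co-ordinates $w_1,\ldots,w_n$ on $(\R^d)^\I$ in which $\|BL\bv\|^2=\sum_{q\le d}\sigma_q(BL)^2w_q^2$. If $\|BL\bv\|\le\delta$ and $\|\bv\|\le r$, then
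\[|w_q|\le\frac{\delta}{c\sigma_q(B)}\quad\text{for }q\le\ell,\qquad |w_q|\le r\quad\text{for }q\ge\ell.\]
For $q=\ell$ take the geometric mean of the two bounds with weights $t-\ell+1$ and $\ell-t$. This confines $\bv$ to a box of volume $2^nr^{n-t}c^{-t}\delta^t/\varphi^t(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dimension}\ref{it:lower}]
By part \ref{it:upper} we need only bound the Hausdorff dimension from below, and we may assume that $\daff{Q}>0$. Fix $r>0$ and $0<u<t<s<\daff{Q}$. Then $Z^s(Q)=\infty$, so Theorem \ref{th:series}\ref{it:measure} supplies a measure $\mu$. By \eqref{eq:decay} and \eqref{eq:basic} there is a constant $C_2$ such that
\begin{equation}\label{eq:gain}
\mu([\kkk])\le C_2\,\alpha^{(s-t)|\kkk|}\varphi^t(QA_\kkk)\qquad\text{for all }\kkk\in\I^*.
\end{equation}
In particular $\mu$ has no atoms, so $\mu\times\mu$ gives no mass to the diagonal.

Consider the finite measure $\lambda:=\mathcal{L}_r\times\mu\times\mu$ and the continuous function
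\[\Delta(\bv,\ui,\uj):=\|Q\Pi^\bv(\ui)-Q\Pi^\bv(\uj)\|.\]
A pair of distinct infinite words can be written uniquely as $(\kkk\ui',\kkk\uj')$, where $\ui'$ and $\uj'$ have different first letters, and then $\Delta=\|QA_\kkk(\Pi^\bv(\ui')-\Pi^\bv(\uj'))\|$. The pairs with a given $\kkk$ have measure at most $\mu([\kkk])^2$. By Fubini's theorem, Lemma \ref{le:transversality} and \eqref{eq:gain},
\[\lambda(\{\Delta\le\delta\})\le C_1\delta^t\sum_{\kkk\colon\mu([\kkk])>0}\frac{\mu([\kkk])^2}{\varphi^t(QA_\kkk)}\le C_1C_2\,\delta^t\sum_{n=0}^\infty\alpha^{(s-t)n}=O(\delta^t).\]
Since $u<t$, it follows that $\int\Delta^{-u}\,d\lambda<\infty$. So for $\mathcal{L}_r$-almost every $\bv$ the probability measure $\nu:=(Q\Pi^\bv)_*\mu$ on $QX^\bv$ satisfies
\[\iint\|x-y\|^{-u}\,d\nu(x)\,d\nu(y)<\infty.\]
A compact set which carries a Borel probability measure with this property has Hausdorff dimension at least $u$, see \cite[Chapter 8]{Ma95}. Letting $r\to\infty$ and $u\uparrow\daff{Q}$ along sequences completes the proof.
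\end{proof}

\end{document}
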